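# A short proof of the Tao–Vu theorem on iterated sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Vu proved that if $|lA|\le l^d|A|/M$ in an abelian group, then $lA$ is comparable to a proper coset progression of rank at most $d-1$. Their proof rests on the Freiman theory of Green and Ruzsa, and their $M$ is triply exponential in $d$. We give a short direct proof that uses no inverse theorem, sumset inequality or covering lemma. It gives $M=(2d)^{O(d)}$, which is optimal up to the constant in the exponent. The other John-type theorems of their paper follow from the same argument.

## 1. Introduction

Throughout, $G$ is an abelian group, $d$ and $l$ are positive integers, and $lA=A+\dots+A$ is the $l$-fold sumset.

A (symmetric) *coset progression* $Q$ of rank $s\ge0$ consists of a finite subgroup $H$, steps $g_1,\dots,g_s\in G$ and real lengths $N_1,\dots,N_s>0$. For $t>0$ put
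$$Q(t)=\Big\{h+\sum_i c_ig_i:\ h\in H,\ c_i\in\mathbb Z,\ |c_i|\le tN_i\Big\}.$$
We call $Q$ *$t$-proper* if these sums are all distinct, and *proper* if it is $1$-proper. We also write $Q$ for the set $Q(1)$.

### Previous results

The paper of Tao and Vu culminates in the following theorem. It extends a one-sided result of Szemerédi and Vu [SV] for sets of integers.

**Theorem A** ([TV, Theorem 1.21]). *Let $M=2^{2^{C_1d^22^{6d}}}$, where $C_1$ is a large absolute constant. Suppose $A\subseteq G$ is finite and non-empty, and $l^d|A|\ge M|lA|$. Then there are a proper coset progression $Q$ of rank $s\le d-1$ and $x,x'\in G$ such that $|Q|\ge M^{-1}l^s|A|$ and $x+Q\subseteq lA\subseteq x'+MQ$.*

Their proof has four stages:

1. a discrete John theorem, deduced from John's ellipsoid theorem and the theory of Mahler bases;
2. a rank reduction that makes progressions proper;
3. a second induction on the rank, the "coalescence lemma";
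4. an application of the Green–Ruzsa form of Chang's theorem [GR], together with Plünnecke's inequality and Ruzsa's covering lemma.

The theorem quoted in stage 4 itself needs Freiman models, Chang's lemma on large spectra and Minkowski's second theorem. Tao and Vu remark that a single exponential would be a more natural bound than their triple one.

I know of no other proof of the full statement. Sanders [S1, S2] proved a related outer containment: if $|mX|\le m^d|X|$ for all $m$, then $X-X$ lies in a convex coset progression of rank $O(d\log^2d)$ and controlled size. The non-abelian results of [T, TT] rely on the Breuillard–Green–Tao theorem. The lattice bounds in stage 1 have been improved in [BH, HK, So].

### What is new

**Theorem 1.** *For each $d$ there are positive integers $C=O(d^{11})$ and $D=2^{O(d)}$ with the following property. Suppose $A\subseteq G$ is finite and non-empty, and*
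$$|lA|<(l/C)^d|A|.$$
*Then there are a proper coset progression $Q$ of rank $s\le d-1$ and $x,x'\in G$ such that*
$$|Q|\ge (l/C)^s|A|\qquad\text{and}\qquad x+Q\subseteq lA\subseteq x'+DQ .$$

Thus Theorem A holds for every integer $M>\max(C^d,D)$, and so with $M=(2d)^{O(d)}$.

No $M<(d+1)!$ works. Indeed, for $A=\{0,e_1,\dots,e_d\}\subseteq\mathbb Z^d$ we have $|lA|=\binom{l+d}{d}$, so $l^d|A|/|lA|\to(d+1)!$. But $lA$ lies in no translate of a progression of rank less than $d$.

The proof, in Sections 2–4, assumes only Fourier inversion, Parseval's identity, the Fourier series of a triangular wave, Bertrand's postulate and the most basic facts about lattices. The simplification comes from finding one Bohr set that *contains* $A$ and also has a translate *inside* a sumset of $A$. No covering or symmetrisation is then needed. A count modulo a prime bounds the rank of the associated lattice. We make the progression proper only once, at the final scale, so coalescence is not needed either.

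Section 5 deduces the other John-type theorems of [TV], namely Theorems 1.6, 1.10 and 1.17.

### Sources of the ideas

Lemma 2 is a form of Bogolyubov's argument. Its use of the large spectrum of a sumset follows Schoen, Green–Ruzsa and Sanders (see [S1, §§6–7]). The triangular wave comes from a classical proof of Bernstein's inequality; for that inequality on groups see [Bl], and compare the recent work [F] on the Bogolyubov–Ruzsa lemma. Lifting Bohr sets to lattices goes back to Ruzsa; see [GR, S2].

Lemma 4 combines Hermite–Korkine–Zolotarev reduction for a general norm [LS] with a counting argument of Henk [H]. Factoring out short relations, as in Proposition 5, is done in [Bi, TV]. We account for the loss additively, as in Babai's rounding [Ba].

## 2. From slow growth to a lattice

Fix a prime $q$ with $100d^2\le q\le200d^2$, and put $n=q^4$. Since $d\le\sqrt q/10$ and $\log_2q\le\sqrt q$, we have $n^d\le2^{0.4q}$. We will use
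$$2^q>16n^d\qquad\text{and}\qquad q\ge16(4d+2).\tag{1}$$
In this section $X\subseteq G$ is a finite set with
$$0\in X,\qquad |nX|\le n^d|X|.\tag{2}$$

Let $\widehat G$ be the compact group of homomorphisms $G\to\mathbb R/\mathbb Z$, with Haar probability measure. Write $e(\theta)=e^{2\pi i\theta}$ and $\hat f(\xi)=\sum_xf(x)e(-\xi(x))$. For $\theta\in\mathbb R/\mathbb Z$, let $|\theta|$ be its distance from $0$.

**Lemma 2.** *There are a non-empty set $\Gamma\subseteq\widehat G$ and $x_0\in G$ such that the Bohr sets*
$$B(\delta)=\{x\in G:\ |\xi(x)|\le\delta\text{ for all }\xi\in\Gamma\}$$
*satisfy $X\subseteq B(q^{-2})$ and $x_0+B(1/16)\subseteq nX$.*

*Proof.* We have $(1+q^{-2})^{q^3}\ge2^q>n^d$ and $q^3+1\le n$. So by (2) there is $j$ with $1\le j\le q^3$ and
$$|(j+1)X|\le(1+q^{-2})|jX|.$$
Put $S=jX$, $\mu=1_S/|S|$ and $\Gamma=\{\xi:|\hat\mu(\xi)|\ge1/2\}$. Note that $0\in\Gamma$.

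Let $a\in X$. Both $S$ and $S+a$ lie in $(j+1)X$, so for $\xi\in\Gamma$,
$$2|\xi(a)|\le|\hat\mu(\xi)|\,|e(\xi(a))-1|\le\frac{|S\,\triangle\,(S+a)|}{|S|}\le2q^{-2}.$$
Here we used $|e(\theta)-1|\ge4|\theta|$. This proves the first inclusion.

Let $f$ be the $q$-fold convolution of $\mu$, and let $x_0$ be a point where $f$ is largest. As $f$ is a probability distribution supported in $nX$, we have $f(x_0)\ge1/(n^d|X|)$. By Parseval's identity and (1),
$$\int_{\widehat G\setminus\Gamma}|\hat f|\le2^{2-q}\int_{\widehat G}|\hat\mu|^2=\frac{2^{2-q}}{|S|}\le\frac{2^{2-q}}{|X|}<\frac{f(x_0)}4.\tag{3}$$

The triangular wave
$$\psi(\theta)=\frac1{2\pi^2}\sum_{k\ge0}\frac{(-1)^k\sin\big(8\pi(2k+1)\theta\big)}{(2k+1)^2}$$
equals $\theta$ on $[-1/16,1/16]$, and its Fourier coefficients have absolute sum $1/16$. This sum is submultiplicative under products of functions. Expanding the exponential as a power series therefore gives
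$$e(\psi(\theta))=1+\sum_{m\in\mathbb Z}w_me(m\theta),\qquad\sum_m|w_m|\le e^{\pi/8}-1<\tfrac12 .$$

Now let $x\in B(1/16)$. By Fourier inversion,
$$f(x_0+x)-f(x_0)-\sum_mw_mf(x_0+mx)=\int_{\widehat G}\hat f(\xi)\,e(\xi(x_0))\,\big[e(\xi(x))-e(\psi(\xi(x)))\big]\,d\xi .$$
The bracket vanishes on $\Gamma$ and has modulus at most $2$. So by (3) the integral has modulus less than $f(x_0)/2$. The sum over $m$ also has modulus less than $f(x_0)/2$, by the choice of $x_0$. Hence $f(x_0+x)>0$, and $x_0+x\in nX$. ∎

A *lattice* in a finite-dimensional real normed space $V$ is a discrete subgroup that spans $V$. A *convex progression* $P$ of rank $r$ consists of a finite subgroup $H\le G$, a lattice $L$ in an $r$-dimensional normed space $V$, and a homomorphism $\phi:L\to G/H$.

Let $P(t)\subseteq G$ be the union of the cosets $\phi(y)$ with $y\in L$ and $\|y\|\le t$. Clearly $P(t)+P(t')\subseteq P(t+t')$.

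**Lemma 3.** *There is a convex progression $P$ of rank at most $4d$, whose lattice is generated by vectors of norm at most $1$, such that $X\subseteq P(1)$ and*
$$Tx_0+P(T)\subseteq TnX\qquad\text{for every integer }T\ge1.$$

*Proof.* By Lemma 2, the subgroup $H=B(0)$ is finite. Give the bounded functions $y:\Gamma\to\mathbb R$ the norm $\|y\|=q^2\sup_\xi|y(\xi)|$. Say that $y$ *lifts* $x\in G$ if $y(\xi)\equiv\xi(x)\pmod 1$ for all $\xi\in\Gamma$. In that case $y$ determines the coset $\phi(y):=x+H$.

Every element of $X$ has a unique lift of norm at most $1$. Let $Y$ be the set of these lifts, $L$ the group it generates, and $V$ its real span. Then $\phi:L\to G/H$ is a homomorphism, $X\subseteq P(1)$, and $|X|\le|Y||H|$.

Put $\rho=q^2/16$. Then
$$P(\rho)\subseteq B(1/16)\subseteq nX-x_0.\tag{4}$$
Two lifts of the same element differ by an integer-valued function, so $\phi$ is injective on the ball of radius $\rho$. Hence
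$$\#\{y\in L:\|y\|\le\rho\}\le|nX|/|H|\le q^{4d}|Y|.\tag{5}$$
In particular $L$ is discrete, so it is a lattice in $V$.

Suppose its rank is at least $m=4d+1$. The $\mathbb F_q$-space $L/(q\cdot L)$ is spanned by the image of $Y$, so some $y_1,\dots,y_m\in Y$ are independent in it. Consider the vectors
$$qy+c_1y_1+\dots+c_my_m\qquad(y\in Y,\ c_i\in\{0,\dots,q-1\}).$$
They are distinct, since reduction modulo $q$ recovers the $c_i$, and then $y$ is determined. There are $q^{4d+1}|Y|$ of them, and by (1) each has norm at most $(4d+2)q\le\rho$. This contradicts (5), so the rank is at most $4d$.

Finally, $Y$ contains a basis of $V$. Rounding coordinates in this basis shows that every point of $V$ is within $2d$ of $L$. Given $y\in L$ with $\|y\|\le T$, round each point $iy/T$, $0<i<T$, to $L$. Taking consecutive differences writes $y$ as a sum of $T$ lattice vectors of norm at most $4d+1\le\rho$. So $P(T)\subseteq TP(\rho)$, and (4) completes the proof. ∎

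## 3. From a lattice to a proper progression

Quotient spaces carry the quotient norm, and a bar denotes the image in a quotient. Recall that if a subspace $W$ is spanned by vectors of $L$, then $\bar L$ is a lattice in $V/W$.

**Lemma 4.** *Every lattice $L$ of rank $s$ has a basis $v_1,\dots,v_s$ with the following properties, where $\lambda_i$ is the least norm of a vector of $L$ outside $\operatorname{span}(v_1,\dots,v_{i-1})$.*

- (i) $\lambda_i\le\|v_i\|\le i\lambda_i$.
- (ii) $\sum_i|c_i|\,\|v_i\|\le5^s\,\|\sum_ic_iv_i\|$ *for all integers $c_i$.*
- (iii) *For $t>0$, at most $\prod_i\max(1,4t/\lambda_i)$ vectors of $L$ have norm at most $t$.*

*Proof.* We obtain (i) and (ii) by induction, the case $s=0$ being trivial. Let $v_1$ be a shortest non-zero vector of $L$, so that $L\cap\mathbb Rv_1=\mathbb Zv_1$. Let $\bar v_2,\dots,\bar v_s$ be the basis of $\bar L\subseteq V/\mathbb Rv_1$ given by induction. Adjusting by integer multiples of $v_1$, choose preimages $v_i\in L$ with
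$$\|v_i\|\le\|\bar v_i\|+\tfrac12\|v_1\|.\tag{6}$$
Then $v_1,\dots,v_s$ is a basis of $L$.

If $i\ge2$ and $y\in L$ lies outside $\operatorname{span}(v_1,\dots,v_{i-1})$, then induction and (6) give
$$\|v_i\|\le(i-1)\|\bar y\|+\tfrac12\|v_1\|\le i\|y\|.$$
The rest of (i) is immediate.

Since $\|v_1\|\le\|v_i\|$, (6) also gives $\|v_i\|\le2\|\bar v_i\|$ for $i\ge2$. So for $y=\sum_i c_iv_i$,
$$\sigma:=\sum_{i\ge2}|c_i|\,\|v_i\|\le2\cdot5^{s-1}\|y\|\qquad\text{and}\qquad|c_1|\,\|v_1\|\le\|y\|+\sigma .$$
This proves (ii), because $1+4\cdot5^{s-1}\le5^s$.

For (iii), let $m_i$ be the least of $1,2,4,\dots$ that exceeds $2t/\lambda_i$. Then $m_i\le\max(1,4t/\lambda_i)$. The $\lambda_i$ are non-decreasing, so $m_k$ divides $m_i$ for $i\le k$.

Let $z=\sum_{i\le k}c_im_iv_i$ with integers $c_i$ and $c_k\ne0$. Then $z/m_k$ is a vector of $L$ outside $\operatorname{span}(v_1,\dots,v_{k-1})$, so $\|z\|\ge m_k\lambda_k>2t$. Hence the vectors of norm at most $t$ are distinct modulo the sublattice generated by the $m_iv_i$, which has index $\prod_i m_i$. ∎

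**Proposition 5.** *Let $P=(H,L,V,\phi)$ be a convex progression of rank $r\le R$, where $R$ is a positive integer. Put $\beta=16R^3$ and $\kappa=5^R\beta$. There is a proper coset progression $Q$, with subgroup $H'\supseteq H$, rank $s\le r$ and lengths $N_i$, such that:*

- (a) *$Q(t)\subseteq P(t)$ for $t\ge1$, and $P(t)\subseteq Q(\kappa t)$ for $t>0$;*
- (b) *$|P(t)|\le|H'|\prod_i\max(1,\beta tN_i)$ for $t>0$;*
- (c) *if $L$ is generated by vectors of norm at most $\varepsilon$, then $\beta\varepsilon N_i\ge1$ for all $i$;*
- (d) *if $\ker\phi$ contains a non-zero vector of norm at most $1$, then $s<r$.*

*Proof.* Let $K=\ker\phi$. Call a subspace $W\subseteq V$ *admissible* if each of its points is within distance
$$\frac12+\frac{\dim W}{4R}$$
of $K\cap W$. The zero subspace is admissible, and so is the line spanned by a vector as in (d). Fix an admissible $W$ of largest dimension, and pass to $V/W$.

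We claim that every $w\in K\setminus W$ has $\|\bar w\|>1/(2R)$. Otherwise choose $u\in w+W$ with $\|u\|\le1/(2R)$. Every point of $W+\mathbb Rw$ has the form $mw+\theta u+z$ with $m\in\mathbb Z$, $|\theta|\le1/2$ and $z\in W$. Since $mw\in K$ and $\|\theta u\|\le1/(4R)$, the larger subspace $W+\mathbb Rw$ is admissible. This contradiction proves the claim.

Admissibility forces $K\cap W$ to span $W$. So $\bar L$ is a lattice, and $K\cap W$ has finite index in $L\cap W$. The union $H'$ of the cosets in $\phi(L\cap W)$ is therefore a finite subgroup. The map $\phi$ induces a homomorphism $\bar\phi:\bar L\to G/H'$ with kernel $\bar K$. By the claim, $\bar\phi$ is injective on the ball of radius $1/(4R)$.

The resulting convex progression $\bar P$ has rank $s=r-\dim W$, and
$$P(t)\subseteq\bar P(t)\subseteq P(t+3/4).\tag{7}$$
For the second inclusion, note that each element of $\bar P(t)$ lies in a coset $\phi(y)$ with $y\in L$ and $\|\bar y\|\le t$. Such a $y$ is within $t$ of $W$, hence within $t+3/4$ of $K$.

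Apply Lemma 4 to $\bar L$. Let $Q$ have subgroup $H'$, steps $g_i\in\bar\phi(v_i)$, and lengths
$$N_i=\frac1{4R^3\lambda_i}=\frac4{\beta\lambda_i}.$$
If $|c_i|\le tN_i$ for all $i$, then $\|\sum c_iv_i\|\le t/(4R)$ by (i). So $Q$ is proper, and for $t\ge1$ we have $Q(t)\subseteq\bar P(t/4)\subseteq P(t)$ by (7).

Conversely, if $\|\sum c_iv_i\|\le t$, then $|c_i|\le5^st/\lambda_i\le\kappa tN_i$ by (ii). So $P(t)\subseteq\bar P(t)\subseteq Q(\kappa t)$, which completes (a).

Part (b) follows from (iii) and (7). In (c), the images of the generators span $V/W$, so every $\lambda_i\le\varepsilon$. In (d), $\dim W\ge1$. ∎

## 4. Proof of Theorem 1

Take $n$ as in Section 2, and $\beta,\kappa$ as in Proposition 5 with $R=4d$. Put
$$C=2n\beta=O(d^{11}),\qquad D=4n\kappa=2^{O(d)}.$$

Translate $A$ so that $0\in A$. Choose $k\in\{1,\dots,l\}$ to maximise $|kA|/k^d$, and put $X=kA$. Then
$$k^d|A|\le|X|\le|lA|<(l/C)^d|A|,$$
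so $l>Ck\ge nk$. The choice of $k$ now gives $|nX|\le n^d|X|$, so (2) holds. Let $P$ be given by Lemma 3.

Put $T=\lfloor l/(nk)\rfloor$. Then
$$Tnk\le l\le2Tnk\qquad\text{and}\qquad T/\beta\ge l/(Ck)>1 .$$
Apply Proposition 5 to $P$ with its norm divided by $T$. Use (a) with $t=1$ and $t=2n$, (c) with $\varepsilon=1/T$, and (b) with $t=1/T$. In terms of the original $P$, we obtain a proper coset progression $Q$ of some rank $s$ with
$$Q\subseteq P(T),\qquad P(2nT)\subseteq Q(2n\kappa),\qquad N_i\ge\frac T\beta>1,\qquad|P(1)|\le|H'|\prod_i\frac{\beta N_i}T .$$

The required inclusions follow:
$$Tx_0+Q\ \subseteq\ TnX\ \subseteq\ lA\ \subseteq\ 2nTX\ \subseteq\ P(2nT)\ \subseteq\ Q(2n\kappa)\ \subseteq\ DQ .$$
The last one holds because $N_i\le2\lfloor N_i\rfloor$.

Since $Q$ is proper and $X\subseteq P(1)$,
$$|lA|\ge|Q|\ge|H'|\prod_iN_i\ge\Big(\frac T\beta\Big)^s|X|\ge\Big(\frac l{Ck}\Big)^sk^d|A| .$$
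If $s\ge d$, the right side is at least $(l/C)^d|A|$, contrary to the hypothesis. So $s\le d-1$, and the same chain gives $|Q|\ge(l/C)^s|A|$. ∎

## 5. The other John-type theorems

The next statement contains [TV, Theorem 1.17] and its torsion-free case [TV, Theorem 1.10]; both are trivial in rank $0$. Those theorems have $O(d)^{3d/2}$ in place of $16d^35^d$, and $2^{-d^2-O(d\log d)}$ in place of $(16d^3)^{-d}$.

**Corollary 6.** *Let $P$ be a coset progression of rank $d\ge1$, and let $t\ge1$. There is a $t$-proper coset progression $Q'$ of rank at most $d$, whose subgroup contains that of $P$, such that*
$$P(u)\subseteq Q'(16d^35^d\,tu)\quad(u>0),\qquad Q'(tu)\subseteq P(u)\quad(u\ge1),$$
$$(16d^3t)^{-d}|P|\le|Q'|\le|P|.$$
*If $P$ is not $\frac12$-proper, then $Q'$ has rank at most $d-1$.*

*Proof.* Let $P$ have subgroup $H$, steps $a_i$ and lengths $M_i$. Regard it as a convex progression with $L=\mathbb Z^d$, $\|y\|=\max_i|y_i|/M_i$ and $\phi(y)=\sum y_ia_i+H$. Apply Proposition 5 with $R=d$, and obtain $Q'$ by dividing the lengths of $Q$ by $t$.

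Part (a) gives the inclusions and the upper bound on $|Q'|$. Part (b) gives the lower bound, since $\max(1,\beta N_i)\le\beta t\,(2\lfloor N_i/t\rfloor+1)$. A collision in $P(1/2)$ yields a non-zero vector of norm at most $1$ in $\ker\phi$, so (d) gives the last assertion. ∎

Finally, let $B\subseteq\mathbb R^d$ be a symmetric convex body and $L\subseteq\mathbb R^d$ a discrete subgroup. Apply Lemma 4 in the span of $L$, using the norm with unit ball $B$. Let $Q$ be the progression with trivial subgroup, steps $v_i$ and lengths $1/(d^2\lambda_i)$. It is $t$-proper for all $t>0$, and (i)–(iii) give
$$Q(t)\subseteq\{y\in L:\|y\|\le t\}\subseteq Q(d^25^dt),\qquad|B\cap L|\le(4d^2)^d|Q| .$$
This contains the discrete John theorem [TV, Theorem 1.6]. For each of these two estimates taken separately, better constants are known [BH].
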